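# Sharp degree bounds for invariants in Lie nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak N_p$ be the variety of associative algebras satisfying $[x_1,\dots,x_{p+1}]=0$, in characteristic zero. Domokos and Drensky bounded the degrees of generating invariants in its relatively free algebras by $p\beta_{\tau^{\otimes p}}$ for reductive groups and by $p\beta(G)$ for finite groups. We replace the first bound by $p\beta_\tau$ and show that this is optimal. For a nontrivial finite group we prove the bound $|G|+p-1$, which is attained exactly for cyclic groups. We also show that the optimal bound for such a group lies between $\beta(G)+p-1$ and $\lfloor 3\beta(G)/2\rfloor+p-2$.

## 1. Introduction

The field $K$ has characteristic zero, algebras are unital, and $G$-modules are finite dimensional. We write $T(V)$ and $S(V)$ for the tensor and symmetric algebras, and $F(\mathfrak R,V)$ for the relatively free algebra on $V$ in a variety $\mathfrak R$. For a graded algebra $A$, let $\beta(A)$ be the least $d$ such that $A$ is generated in degrees at most $d$.

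For a set $\tau$ of simple $G$-modules, put
$$\beta_\tau=\sup_V\beta(S(V)^G),\qquad \beta_{\tau,\mathfrak R}=\sup_V\beta(F(\mathfrak R,V)^G),$$
where $V$ ranges over finite direct sums of members of $\tau$. When $G$ is finite and $\tau$ contains all simple modules, these numbers are denoted by $\beta(G)$ and $\beta(G,\mathfrak R)$. Noether's theorem says that $\beta(G)\le |G|$.

### Previous results

Domokos and Drensky [4] proved that $F(\mathfrak R,V)^G$ is finitely generated when $G$ is reductive and $\mathfrak R\subseteq\mathfrak N_p$. They gave degree bounds for finite groups in [5]. To my knowledge, the best general bounds for $\mathfrak R\subseteq\mathfrak N_p$ are those of their later paper [6]:
$$\beta_{\tau,\mathfrak R}\le p\,\beta_{\tau^{\otimes p}}\quad(G\text{ reductive}),\qquad \beta(G,\mathfrak N_p)\le p\,\beta(G)\quad(G\text{ finite}).\tag{1}$$
Here $\tau^{\otimes p}$ consists of the simple summands of tensor products of at most $p$ members of $\tau$. For a single copy of the defining module of $SL_n$, $SO_n$, $O_n$ or $Sp_n$, Hristova [8] proved the bound $n(p-1)$ for $p\ge2$, with a refinement for $O_n$.

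### New results

For any group $G$ and any $G$-module $V$, put $b(G,V)=\sup_m\beta(S(V^{\oplus m})^G)$. By Weyl's polarization theorem, the supremum is attained at $m=\dim V$.

**Theorem A.** Let $G$ be any group, $V$ a $G$-module, and $\mathfrak R\subseteq\mathfrak N_p$.

1. Let $\mathcal B$ be a set of homogeneous invariant tensors of positive degree. Suppose that $T(V)^G_+$ is spanned by the tensors obtained from products $t_1\otimes\dots\otimes t_m$, with $t_i\in\mathcal B$, by permuting tensor positions. Then the images of those with $m\le p$ generate $F(\mathfrak R,V)^G$.
2. We have $\beta(F(\mathfrak R,V)^G)\le p\,b(G,V)$. In particular,
$$\beta_{\tau,\mathfrak R}\le p\,\beta_\tau .$$
3. For all $p\ge1$ and $b\ge2$ there are a torus and a finite set $\tau$ with $\beta_\tau=b$ and $\beta_{\tau,\mathfrak N_p}=pb$. For the defining module of $O_n$ with $n\ge p$, we have $\beta_{\tau,\mathfrak N_p}=2p$.

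For $O_n$ and $Sp_n$ this gives the bound $2p$, for every $n$ and any number of copies of the defining module. Section 5 contains an example where the true value is $2p$, while the bound in (1) exceeds $p^2(p-1)^{p-1}$.

**Theorem B.** For every nontrivial finite group $G$ and every $p\ge1$,
$$\beta(G,\mathfrak N_p)\le |G|+p-1,$$
with equality if and only if $G$ is cyclic.

**Theorem C.** For every nontrivial finite group $G$ and every $p\ge1$,
$$\beta(G)+p-1\ \le\ \beta(G,\mathfrak N_p)\ \le\ \left\lfloor\tfrac32\beta(G)\right\rfloor+p-2 .$$
There are abelian $3$-groups with $\beta(G)$ arbitrarily large and $\beta(G,\mathfrak N_2)\ge\frac65\beta(G)$.

So for a fixed nontrivial finite group, the optimal bound is $p+O(1)$. For $p\ge 2$, no bound of the form $\beta(G)+c(p)$ holds for all finite groups. The best coefficient of $\beta(G)$ lies between $6/5$ and $3/2$; it is not determined here.

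The three upper bounds come from one reduction to functions on matchings (Proposition 4). Treating commutators as new commuting variables is an idea of [6], and the use of even differential forms follows Feigin and Shoikhet [7].

## 2. Multilinear preliminaries

In an algebra $A$, put $L_1=A$ and $L_{r+1}=[L_r,A]$. Let $M_r$ be the ideal generated by $L_r$, so that $F(\mathfrak N_p,V)=T(V)/M_{p+1}$. Commutators are left-normed. We use the following result of Bapat and Jordan [1, Theorem 1.3 and Corollary 1.4]. Its second part is due earlier to Sharma and Srivastava [12]. For odd $j$ and all $r\geq 1$,
$$[M_j,L_r]\subseteq L_{j+r},\qquad M_jM_r+M_rM_j\subseteq M_{j+r-1}.\tag{2}$$

The surjection $T(V)\to F(\mathfrak R,V)$ splits as a map of $GL(V)$-modules. It is therefore surjective on $G$-invariants for every $G$. In particular, it suffices to prove generation statements for $\mathfrak R=\mathfrak N_p$.

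For a finite set $X$ of letters, let $P_X\subseteq K\langle X\rangle$ be the span of the words containing every letter exactly once. A *cut* of $X$ is a partition $X=I\sqcup I'$ into two nonempty sets. For a cut, put
$$D(I,I')=P_IP_{I'}+P_{I'}P_I .$$
Given $G$-modules $V_x$ for $x\in X$, put $V_I=\bigotimes_{x\in I}V_x$. A tensor *splits along* $(I,I')$ if it lies in $V_I^G\otimes V_{I'}^G$.

**Lemma 1.** If $|X|>\beta\big(S(\bigoplus_xV_x)^G\big)$, then every element of $V_X^G$ is a sum of tensors that split along cuts.

*Proof.* The component of multidegree $(1,\dots,1)$ of $S(\bigoplus_x V_x)^G$ is $V_X^G$. By hypothesis it is spanned by products of two multihomogeneous invariants of positive degree. ∎

We often apply Lemma 1 after grouping tensor factors. If $G$ is finite and $X$ is partitioned into more than $\beta(G)$ parts, then every element of $V_X^G$ is a sum of tensors that split along cuts keeping each part intact.

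A *witness of class $p$* on $X$ is a nonzero bilinear form $\Phi:P_X\times V_X^G\to K$ such that

- $\Phi(M_{p+1}\cap P_X,\,t)=0$ for every $t$;
- $\Phi(D(I,I'),\,t)=0$ whenever $t$ splits along $(I,I')$.

**Lemma 2.** If $F(\mathfrak N_p,V)^G$ needs a generator of degree $d$, then there is a witness of class $p$ with $|X|=d$ and all $V_x=V$. Conversely, if a witness of class $p$ exists, then $F(\mathfrak N_p,\bigoplus_xV_x)^G$ needs a generator of degree $|X|$.

*Proof.* Whenever all $V_x$ are submodules of $V$, substitution gives an equivariant map
$$\mathrm{ev}:P_X\otimes V_X\to T(V),\qquad f\otimes\bigotimes_xv_x\mapsto f|_{x=v_x}.$$
The indecomposable invariants of $F(\mathfrak N_p,V)$ form the space
$$T(V)^G_+\big/\big((T(V)^G_+)^2+M_{p+1}\cap T(V)^G\big).\tag{3}$$
For the first claim, compose $\mathrm{ev}$ with a nonzero functional on the degree $d$ part of (3).

For the converse, take $V=\bigoplus_x V_x$. Then $\mathrm{ev}$ identifies $P_X\otimes V_X^G$ with the component of multidegree $(1,\dots,1)$ of $T(V)^G$. The corresponding component of the denominator in (3) is
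$$\sum_{(I,I')}D(I,I')\otimes V_I^G\otimes V_{I'}^G\ +\ (M_{p+1}\cap P_X)\otimes V_X^G.$$
A witness is a nonzero functional that annihilates this subspace. ∎

## 3. Reduction to matchings

**Lemma 3.** Substituting an element of $M_3$ for one letter of $f\in M_r\cap P_X$ gives an element of $M_{r+2}$.

*Proof.* This is clear for $r=1$. For $r\ge2$ we may assume that $f=u[w_1,\dots,w_r]v$, where $u,v,w_i$ are words. If the letter occurs in $u$ or $v$, use the second inclusion of (2). Otherwise it occurs in some $w_i$, and by skew-symmetry we may assume $i\ge2$. Then $w_i$ becomes an element of $M_3$, and $[L_{i-1},M_3]\subseteq L_{i+2}$. The whole commutator therefore lands in $L_{r+2}$. ∎

For a finite set $Y$, consider the commutative polynomial algebra in the letters $a\in Y$ and in symbols $\xi_{ac}=-\xi_{ca}$. Give it the Poisson bracket for which $\{a,c\}=\xi_{ac}$ and every $\xi_{ac}$ is central. Assign to $\xi_{ac}$ degree one in each of $a$ and $c$. For $I\subseteq Y$, let $Q_I$ be the component that is multilinear in exactly the letters of $I$.

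Up to sign, the monomials of $Q_Y$ correspond to *matchings* on $Y$, that is, to sets of disjoint pairs, called *edges*. An edge $\{a,c\}$ contributes the factor $\xi_{ac}$, and an unmatched, or *free*, letter contributes itself. We use the same symbol for a matching and its monomial. The edges and the free letters together are the *items* of the matching.

Let $\mathcal J$ be the ideal generated by the elements
$$q=\xi_{aa'}\xi_{cc'}+\xi_{ac}\xi_{a'c'}.\tag{4}$$
The noncommutative counterpart $\tilde q=[a,a'][c,c']+[a',c'][a,c]$ lies in $M_3$, by the classical identity
$$\tilde q=[a,a'c,c']-[a,a',c']\,c-a'\,[a,c,c'].$$

**Proposition 4.** Let $W$ be a vector space, and let $\Phi:P_X\times W\to K$ be a nonzero bilinear form annihilating $M_{p+1}\cap P_X$. Then there are a surjection $\pi:X\to Y$, integers $e,k\ge0$, and a bilinear form $\sigma:Q_Y\times W\to K$ with the following properties.

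1. The form $\sigma$ annihilates every matching that does not have exactly $e$ edges. It annihilates $\mathcal J^{k+1}\cap Q_Y$, but not $\mathcal J^k\cap Q_Y$.
2. Let $(I,I')$ be a cut of $Y$, and suppose that $\Phi(D(\pi^{-1}I,\pi^{-1}I'),t)=0$. Then
$$\sigma(uv,t)=\sigma(\{u,v\},t)=0\qquad(u\in Q_I,\ v\in Q_{I'}).\tag{5}$$
3. We have
$$|X|-|Y|+\min(e,2k+1)\le p-1.\tag{6}$$

*Proof.* **Removing triple commutators.** Suppose that $\Phi$ does not annihilate some multilinear element $u[a_1,a_2,a_3]v$, where the $a_i$ are letters. Then $p\ge3$. Replace these three letters by one new letter $z$, and pull $\Phi$ back along $z\mapsto[a_1,a_2,a_3]$. The new form is nonzero, and by Lemma 3 it annihilates the multilinear part of $M_{p-1}$. Thus both $p$ and the number of letters have dropped by two.

Repeat this as long as possible. We obtain a surjection $\pi:X\to Y$ and a nonzero form $\Psi$ on $P_Y\times W$. It is the pullback of $\Phi$ along a substitution that sends each $y\in Y$ into $P_{\pi^{-1}(y)}$. Put $p'=p-(|X|-|Y|)$. Then $\Psi$ annihilates the multilinear parts of $M_{p'+1}$ and of the ideal $N$ generated by triple commutators of letters.

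**Defining $\sigma$.** A *lift* of a matching is a product, in any order, of its free letters and of the commutators $[a,c]$ corresponding to its factors $\xi_{ac}$. Words are lifts of the empty matching. So there is a largest $e$ such that $\Psi$ does not annihilate some lift of a matching with $e$ edges.

Modulo $N$, commutators of letters are central. Interchanging two adjacent free letters changes a lift by a lift with one more edge. Hence all lifts $\tilde\mu$ of a monomial $\mu$ with $e$ edges give the same value $\Psi(\tilde\mu,t)$. Call this value $\sigma(\mu,t)$, and let $\sigma$ vanish on all other matchings. Let $k$ be maximal such that $\sigma$ does not annihilate $\mathcal J^k\cap Q_Y$. This gives property 1.

**Property 2.** We may take $u,v$ to be monomials, with lifts $\tilde u,\tilde v$. The hypothesis gives $\Psi(\tilde u\tilde v,t)=\Psi(\tilde v\tilde u,t)=0$. If $uv$ has $e$ edges, then $\sigma(uv,t)=\Psi(\tilde u\tilde v,t)=0$. If $uv$ has $e-1$ edges, the Leibniz rule expresses $[\tilde u,\tilde v]$ modulo $N$ as a sum of lifts of the terms of $\{u,v\}$. Thus $\sigma(\{u,v\},t)=\Psi([\tilde u,\tilde v],t)=0$. All remaining values in (5) vanish by property 1.

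**Property 3.** The form $\sigma$ does not annihilate some multilinear product $q_1\cdots q_k\nu$, where the $q_i$ have the form (4) and $\nu$ is a monomial with $e-2k$ edges. So $\Psi$ does not annihilate $\tilde q_1\cdots\tilde q_k\tilde\nu$. By (2), this element lies in $M_{2k+1}$. If $e>2k$, it lies in $M_{2k+1}M_2\subseteq M_{2k+2}$. Hence $p'\ge2k+1$, and $p'\ge 2k+2$ if $e>2k$. This is (6). ∎

When $\dim W=1$, we regard $\sigma$ as a linear functional on $Q_Y$. Its *support* is the set of matchings on which it is nonzero. A *switch* replaces two edges $\{a,a'\},\{c,c'\}$ by $\{a,c\},\{a',c'\}$.

**Lemma 5.** Let $\mu$ be in the support, and choose $k+1$ switches on disjoint pairs of its edges. Then performing some nonempty subset of these switches gives a matching in the support.

*Proof.* Multiply the $k+1$ corresponding elements (4) by the remaining factors of $\mu$. The product lies in $\mathcal J^{k+1}$. It is a signed sum of the matchings obtained by performing all subsets of the switches, so the term $\sigma(\mu)$ cannot be the only nonzero one. ∎

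## 4. The upper bound in Theorem A

**Proposition 6.** Suppose that $X$ is partitioned into $m>p$ nonempty blocks. Then
$$P_X=(M_{p+1}\cap P_X)+\sum D(I,I'),$$
where the sum is over the cuts of $X$ into unions of blocks.

*Proof.* Otherwise some nonzero functional annihilates the right side. Apply Proposition 4 to it. Merge blocks whenever they meet a common fibre of $\pi$. The result induces a partition of $Y$ into $m'$ blocks, where
$$m'\ge m-(|X|-|Y|).$$

A matching on $Y$ defines a multigraph, possibly with loops, whose vertices are these $m'$ blocks. By the first equation in (5), this graph is connected for every matching in the support. Hence $m'-1\le e$.

We claim that also $m'-1\le2k+1$. Suppose not. Choose a matching $\mu$ in the support with the largest possible number of loops, and take a spanning tree of its graph. The tree has at least $2k+2$ edges.

From any tree with at least two edges, one can remove two adjacent edges so that the remaining edges form a tree. To see this, root the tree and take a leaf of maximal depth. If the leaf has a sibling, remove the edges to these two leaves. Otherwise remove the two edges leading from the leaf to its grandparent. Repeating this standard step, we find $k+1$ disjoint pairs of adjacent edges in the spanning tree.

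Write each pair as $\{a,a'\},\{c,c'\}$ with $a$ and $c$ in the same block. The corresponding switch creates the loop $\{a,c\}$ and destroys no loop. Lemma 5 now contradicts the choice of $\mu$, and the claim follows.

By (6),
$$m-1\le |X|-|Y|+\min(e,2k+1)\le p-1,$$
contrary to $m>p$. ∎

*Proof of Theorem A(1) and A(2).* A permuted product of $t_1,\dots,t_m$ has the form $\mathrm{ev}(w\otimes t)$, where $w\in P_X$ is a word and $t=t_1\otimes\dots\otimes t_m$. The factors $t_i$ partition $X$ into $m$ blocks, and $t$ splits along every cut into unions of blocks. If $m>p$, Proposition 6 shows that $\mathrm{ev}(w\otimes t)$ vanishes in (3). So the permuted products with $m\le p$ span the indecomposable invariants. This proves A(1).

By Lemma 1 and induction on the degree, we may take $\mathcal B$ to consist of all homogeneous invariant tensors of positive degree at most $b(G,V)$. (Generation of $T(V)^G$ up to permutation of positions goes back to Koryukin [9].) This proves A(2). ∎

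## 5. Lower bounds

For distinct letters $x,y$, let $\varepsilon(x,y)$ be the function on multilinear words that equals $1$ if $x$ precedes $y$, and $0$ otherwise. We multiply such functions pointwise on words, and then extend linearly to $P_X$.

**Lemma 7.** A polynomial of degree at most $p-1$ in the functions $\varepsilon(x,y)$ annihilates $M_{p+1}\cap P_X$.

*Proof.* Consider a multilinear element $u[w_1,\dots,w_{p+1}]v$, where $u,v,w_i$ are words. Its expansion is indexed by $p$ binary choices. For $i=2,\dots,p+1$, the word $w_i$ is placed to the right of the preceding words with sign $+$, or to their left with sign $-$. The relative order of two given letters depends on at most one choice. A product of at most $p-1$ functions $\varepsilon(x,y)$ is therefore independent of some choice, and the signed sum cancels. ∎

*Proof of Theorem A(3).* Let
$$G=\Big\{(g_{ij})\in(K^\times)^{p\times b}:\ \prod_{j}g_{ij}=1\text{ for every }i\Big\},$$
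and let $\tau$ consist of the $pb$ coordinate characters. The minimal nonempty multisets of these characters with trivial product are the rows. Hence $\beta_\tau=b$.

Take letters $x_{ij}$ carrying these characters. Then $V_X^G$ is a line, and a nonzero element of it splits only along cuts into unions of rows. Put
$$\phi=\prod_{i=2}^p\big(\varepsilon(x_{11},x_{i1})-\varepsilon(x_{11},x_{i2})-\varepsilon(x_{12},x_{i1})+\varepsilon(x_{12},x_{i2})\big).$$
This equals $1$ on any word beginning with $x_{11}\cdots x_{p1}x_{12}\cdots x_{p2}$. If a cut into unions of rows separates row $i$ from row $1$, then the $i$th factor vanishes on every word of $D(I,I')$. By Lemma 7, $\phi$ defines a witness of class $p$ on $pb$ letters. Now apply Lemma 2 and A(2).

For $O_n$, the first fundamental theorem gives $\beta_\tau=2$. Use the same $\phi$ with $b=2$, and let every $V_x$ be $K^n$, with orthonormal basis $v_1,\dots,v_n$. Let $\lambda(t)$ be the coefficient in $t$ of the basis tensor having $v_i$ in positions $x_{i1}$ and $x_{i2}$, for each $i\le p$. This functional is nonzero on the product of the $p$ quadratic invariants attached to the rows. If $t$ splits along a cut separating $x_{i1}$ from $x_{i2}$, then invariance under $v_i\mapsto-v_i$ forces $\lambda(t)=0$. So $\phi(f)\lambda(t)$ is a witness on $2p$ letters. ∎

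**Comparison with (1).** In the torus example take $b=2$ and $p\ge2$. In additive notation, $\tau=\{\pm\chi_1,\dots,\pm\chi_p\}$. The set $\tau^{\otimes p}$ contains
$$\chi_1,\qquad \chi_{i+1}-(p-1)\chi_i\quad(1\le i<p),\qquad -p\chi_p .$$
These characters have a unique minimal relation with nonnegative integer coefficients, and the coefficient of $\chi_1$ in it is $p(p-1)^{p-1}$. The bound (1) therefore exceeds $p^2(p-1)^{p-1}$, whereas the true value is $2p$.

*Proof of the lower bound $\beta(G)+p-1$ in Theorem C.* Since $G$ is nontrivial, $\beta(G)\ge2$. Lemma 2 with $p=1$ gives a set $X_0$ of $\beta(G)$ letters and a nonzero functional $\lambda$ on $V_{X_0}^G$ that annihilates all split tensors. Choose distinct $x,x'\in X_0$. Adjoin letters $y_1,\dots,y_{p-1}$ carrying the trivial module $K$, and put
$$\phi=\prod_{j=1}^{p-1}\big(\varepsilon(x,y_j)-\varepsilon(x',y_j)\big).$$
This is nonzero on a word in which all the $y_j$ lie between $x$ and $x'$.

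If a cut divides $X_0$, then $\lambda$ annihilates the tensors that split along it. Otherwise one side consists only of letters $y_j$, and $\phi$ annihilates $D(I,I')$. By Lemma 7, $\phi(f)\lambda(t)$ is a witness of class $p$ on $\beta(G)+p-1$ letters. ∎

## 6. Completion of the proof of Theorem C

From now on $G$ is finite and nontrivial, and $\beta=\beta(G)$. Every $G$-module is a summand of a multiple of the regular module. So $\beta(G,\mathfrak N_p)$ is unchanged by extending $K$, and we assume that $K$ is algebraically closed.

### The upper bound

Take a witness of class $p$ on $X$, and apply Proposition 4 with $W=V_X^G$. Put $V_y=V_{\pi^{-1}(y)}$ for $y\in Y$. Then (5) holds whenever $t\in V_Y^G$ splits along $(I,I')$.

**Lemma 8.** We have
$$|Y|\le\beta+e,\qquad 2(e-2k)\le\beta,\qquad |Y|\le\beta(G\times C_2)+3k .$$

*Proof.* **First inequality.** A matching $\mu$ with $e$ edges has $|Y|-e$ items. If this number exceeds $\beta$, then every $t$ is a sum of tensors that split along cuts keeping the items intact. By (5), $\sigma(\mu,t)=0$ for all such $\mu$ and all $t$. This contradicts $\sigma\neq0$.

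**Passing to differential forms.** Choose a multilinear product $q_1\cdots q_k\nu$ not annihilated by $\sigma$. Replace the four letters of each $q_i$ by one new letter $z_i$, carrying the tensor product of their modules. The resulting set $Y'$ has $|Y|-3k$ letters.

Substitute $z_i\mapsto q_i$ and $\xi_{z_iy}\mapsto0$, and fix all other variables. This is a Poisson homomorphism, because the $q_i$ are central. The pullback $\sigma'$ of $\sigma$ therefore satisfies (5) on $Y'$. It annihilates $\mathcal J\cap Q_{Y'}$, because that space is mapped into $\mathcal J^{k+1}$. It does not annihilate $z_1\cdots z_k\nu$.

Now map $\xi_{ac}$ to $\mathrm da\,\mathrm dc$ in the algebra of polynomial differential forms in the letters. Under this map, $\{u,v\}$ becomes $\mathrm du\,\mathrm dv$. Any two matchings with the same set of matched letters are connected by switches, so they agree up to sign modulo $\mathcal J$. Distinct sets of matched letters give linearly independent forms. Hence $Q_{Y'}/(\mathcal J\cap Q_{Y'})$ is the space of multilinear even forms. We may therefore regard $\sigma'$ as defined on these forms, and
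$$\sigma'(uv,t)=\sigma'(\mathrm du\,\mathrm dv,t)=0\tag{7}$$
whenever $u,v$ are multilinear even forms on the two sides of a cut along which $t$ splits.

Moreover, $\sigma'$ does not annihilate some form
$$\omega_0=x_0\,\mathrm dx_1\cdots\mathrm dx_j,\qquad j=2(e-2k).$$
Here $x_1,\dots,x_j$ are letters, and $x_0$ is the product, possibly empty, of the other letters.

**Second inequality.** Suppose that $j>\beta$. We first show that
$$\sigma'(\mathrm dh_1\cdots\mathrm dh_j,\ \cdot\ )=0\tag{8}$$
whenever $h_1,\dots,h_j$ are nonconstant monomials whose product is the product of all letters. By Lemma 1, it suffices to test on tensors that split along a cut keeping each $h_i$ intact. The form factors along such a cut. As $j$ is even, either both factors are even, or both are odd. In the second case both are differentials of even forms. So (7) applies in either case, proving (8).

In particular $x_0\neq1$. For $0\le i\le j$, put
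$$\omega_i=(-1)^ix_i\,\mathrm dx_0\cdots\widehat{\mathrm dx_i}\cdots\mathrm dx_j .$$
Then
$$\omega_i-\omega_{i+1}=(-1)^i\,\mathrm dx_0\cdots\mathrm dx_{i-1}\,\mathrm d(x_ix_{i+1})\,\mathrm dx_{i+2}\cdots\mathrm dx_j .$$
By (8), all the functionals $\sigma'(\omega_i,\cdot)$ coincide.

Let $t$ split along a cut keeping each of $x_0,\dots,x_j$ intact. Since $j+1$ is odd, one side contains an odd number of these monomials. Choose $x_i$ on that side. Then $\omega_i$ is a product of even forms on the two sides, so $\sigma'(\omega_0,t)=\sigma'(\omega_i,t)=0$. By Lemma 1, such tensors span $V_{Y'}^G$. This contradicts the choice of $\omega_0$.

**Third inequality.** Let the generator of $C_2$ act by $-1$ on $V_{x_1},\dots,V_{x_j}$ and trivially on the other modules. Since $j$ is even, $V_{Y'}^G=V_{Y'}^{G\times C_2}$. Suppose that $|Y'|>\beta(G\times C_2)$. By Lemma 1, this space is spanned by tensors that split along cuts with an even number of $x_1,\dots,x_j$ on each side. Then (7) again contradicts the choice of $\omega_0$. ∎

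If $e\le 2k+1$, then (6) and $|Y|\le\beta+e$ give $|X|\le\beta+p-1$. Otherwise (6) gives $|X|\le|Y|-2k+p-2$. Thus
$$|X|\le\max\{\beta+1,\ |Y|-2k\}+p-2 .\tag{9}$$
By Lemma 8,
$$|Y|-2k\le\beta+(e-2k)\le\lfloor3\beta/2\rfloor .$$
Also $\beta+1\le\lfloor3\beta/2\rfloor$, because $\beta\ge2$. By Lemma 2, this proves the upper bound in Theorem C. ∎

### Groups with $\beta(G,\mathfrak N_2)\ge\frac65\beta(G)$

Let $n\ge 3$ be a power of $3$. Let $G$ be the abelian group with character group $\mathbb Z/n\oplus(\mathbb Z/3)^{2n}$, and let $\chi_0,\chi_1,\dots,\chi_{2n}$ be the standard generators of the latter.

For an abelian group, $\beta(G)$ is the Davenport constant of its character group, that is, the largest length of a minimal zero-sum sequence. Olson [10] proved that this constant equals $1+\sum_i(n_i-1)$ for a group $\bigoplus_i\mathbb Z/n_i$ of prime power order. So here $\beta(G)=5n$.

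For $1\le i\le2n$, take a triple of letters $x_i,y_i,z_i$ with characters $\chi_i,\chi_i,\chi_i+\chi_0$. The $6n$ characters sum to zero. Every nonempty proper subset with sum zero is a union of exactly $n$ triples.

On the even differential forms in these letters, use the Fedosov product $u*v=uv+\mathrm du\,\mathrm dv$, as in [7]. It is associative, and its commutators $2\,\mathrm du\,\mathrm dv$ are closed, hence central. So the homomorphism $\alpha$ from the free algebra that fixes the letters annihilates $M_3$.

Let $\rho$ be the homomorphism from all forms, with their ordinary product, to the exterior algebra on $\eta_1,\dots,\eta_{2n}$ that sends every letter to $1$ and sends
$$\mathrm dx_i\mapsto\eta_i,\qquad \mathrm dy_i\mapsto-\eta_i,\qquad \mathrm dz_i\mapsto0 .$$
Let $\phi(f)$ be the coefficient of $\eta_1\cdots\eta_{2n}$ in $\rho\alpha(f)$. Then
$$\phi\Big([x_1,x_2]\cdots[x_{2n-1},x_{2n}]\prod_iy_iz_i\Big)=2^n\neq0 .$$

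If a form $u$ is multilinear in a union $I$ of triples, then
$$\rho(\mathrm du)=\Big(\sum_{a\in I}\rho(\mathrm da)\Big)\rho(u)=0.$$
Now let $I$ and $I'$ be complementary unions of $n$ triples, and let $f\in P_I$ and $f'\in P_{I'}$. It follows that $\rho\alpha(ff')=\rho\alpha(f)\,\rho\alpha(f')$. Each factor on the right is even and involves only $n$ exterior generators. As $n$ is odd, each has degree at most $n-1$, so $\phi(ff')=0$.

Hence $\phi$ defines a witness of class $2$ on $6n$ letters, and $\beta(G,\mathfrak N_2)\ge6n=\frac65\beta(G)$. This completes the proof of Theorem C. ∎

## 7. Proof of Theorem B

### Long zero-sum sequences

A sequence $h_1,\dots,h_r$ in $\mathbb Z/n$ has *base* $g$ if $g$ generates $\mathbb Z/n$ and $h_i=m_ig$ for positive integers $m_i$ with $\sum m_i=n$. We call the $m_i$ its *coefficients*. Each $m_i$ is determined by $h_i$ and $g$.

Savchev and Chen [11], and independently Yuan [13], proved the following. A zero-sum-free sequence in $\mathbb Z/n$ of length greater than $n/2$ has the form $(m_ig)$, where $g$ is a generator and the $m_i$ are positive integers with sum less than $n$. Deleting one term from a minimal zero-sum sequence, we obtain:

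> **(Z)** Every minimal zero-sum sequence in $\mathbb Z/n$ of length $r$, where $2r\ge n+3$, has a base.

**Lemma 9.** Let $S$ be a sequence of length $r$ with base $g$, where $2r\ge n+2$.

1. At most $n-r$ terms differ from $g$, so at least $2r-n$ terms equal $g$. No term $h$ satisfies $2h=g$.
2. After one term equal to $g$ is deleted, every element of $\mathbb Z/n$ is the sum of a possibly empty subsequence of the remaining terms.
3. Suppose that $S'$ has base $g'$ and is obtained from $S$ by changing fewer than $2r-n$ terms. Then $g'=g$.

*Proof.* (1) The first claim follows from $\sum(m_i-1)=n-r$. This equation also gives $m_i\le n/2$, so $2m_i\not\equiv1\pmod n$.

(2) Order the remaining coefficients as $m_1\le\dots\le m_s$, where $s=r-1$. Their sum is $n-1<2s$. If $m_i\ge i+1$ for some $i$, the sum would be at least $(i-1)+(i+1)+2(s-i)=2s$. Hence $m_i\le i\le1+m_1+\dots+m_{i-1}$ for every $i$. By induction on $i$, the subsums cover all integers from $0$ to $n-1$.

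(3) Let $\delta<2r-n$ be the number of changed terms, and suppose that $g\ne g'$. By part 1, $g'$ occurs more than $\delta$ times in $S'$, so it occurs in $S$. Hence $2g'\ne g$. By symmetry, $2g\ne g'$.

For an unchanged term $mg=m'g'$, the pairs $(m,m')=(1,1),(1,2),(2,1)$ are therefore impossible, so $m+m'\ge4$. Adding all coefficients of both sequences gives $2n\ge4(r-\delta)+2\delta$. This says $\delta\ge2r-n$, a contradiction. ∎

### Cyclic groups

Let $G$ be cyclic of order $n\ge2$, so that $\beta(G)=n$. The lower bound $n+p-1$ is part of Theorem C.

For the upper bound, take a witness $\Phi$ of class $p$ on $X$. Choose an invariant tensor product $t$ of eigenvectors with $\Phi(\cdot,t)\ne0$, and apply Proposition 4 with $W=Kt$. Summing characters over the fibres of $\pi$ gives weights $\mathrm{wt}(y)\in\mathbb Z/n$ for $y\in Y$, with total zero. The weight of a set of letters is the sum of their weights. Equation (5) holds for every cut into two sets of weight zero.

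Every matching in the support has $r=|Y|-e$ items and $f=|Y|-2e$ free letters. By (5), the weights of its items form a minimal zero-sum sequence. In particular $|Y|\le n+e$, so (9) holds with $\beta=n$. It remains to prove that
$$|Y|\le n+2k+1 .$$

Suppose instead that $|Y|\ge n+2k+2$. Since $2r=|Y|+f$, we have
$$2r-n\ge2k+2+f.\tag{10}$$
Fix a matching $\mu$ in the support.

**Case 1: $f=0$.** Break any one edge $\{a,a'\}$ of $\mu$ into its two letters. We claim that the resulting $r+1$ weights still form a minimal zero-sum sequence. Otherwise some cut into sets of weight zero separates $a$ from $a'$ and keeps all other edges intact. Then $\mu=\pm\{au,a'v\}$, where $u$ and $v$ are the products of the edges on the two sides. This contradicts (5).

By (Z), the broken sequence has a base $g$. So the sequence of edge weights of $\mu$ also has base $g$. By Lemma 9(1), some edge $\{c,c'\}$ has weight $g$. By Lemma 9(2), the letter $c$ together with some of the other edges has weight zero. This contradicts the claim, applied to the edge $\{c,c'\}$.

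**Case 2: $f\ge1$.** By (10) and (Z), the sequence of item weights of every matching in the support has a base. Let $g$ be a base for $\mu$.

*Claim.* If an edge $\{a,a'\}$ of $\mu$ has weight $g$, then $\mathrm{wt}(a)\ne\mathrm{wt}(a')$.

Suppose the two weights are equal, so that $2\,\mathrm{wt}(a)=2\,\mathrm{wt}(a')=g$. By Lemma 9(2), some cut into sets of weight zero separates $a$ from $a'$ and keeps all other items intact. Write $\mu=\pm\xi_{aa'}uv$ accordingly. Then $\sigma(\{au,a'v\})=0$ by (5).

One term of this bracket is $\pm\mu$, so another term $\mu'$ lies in the support. The matching $\mu'$ arises by removing the edge $\{a,a'\}$ and joining a different pair among the $f+2$ letters that are then free. At most $f+1<2r-n$ items change. By Lemma 9(3), $\mu'$ also has base $g$. But at least one of $a,a'$ is free in $\mu'$, contrary to Lemma 9(1). This proves the claim.

By Lemma 9(1), the number of edges of $\mu$ of weight $g$ is at least
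$$e-(n-r)=|Y|-n\ge2k+2 .$$
Choose $k+1$ disjoint pairs of them. For each pair $\{a,a'\},\{c,c'\}$, the claim gives $\mathrm{wt}(c)\ne\mathrm{wt}(c')$. After interchanging the names $c,c'$ if necessary, we have $\mathrm{wt}(a)+\mathrm{wt}(c)\ne g$. Choose the switch that creates $\{a,c\}$.

By Lemma 5, some nonempty subset of these switches gives a matching $\mu'$ in the support. At most $2k+2<2r-n$ items change, so $\mu'$ has base $g$ by Lemma 9(3). Every removed edge had coefficient $1$. The new edges are equally numerous, and at least one has coefficient greater than $1$. So the coefficients of $\mu'$ sum to more than $n$, a contradiction.

This proves that $\beta(G,\mathfrak N_p)=n+p-1$. ∎

### Noncyclic groups

We use the following results of Cziszter and Domokos [2, 3].

- If $G$ has no cyclic subgroup of index at most two, then $\beta(G)<|G|/2$, with four exceptions. These are $C_3^2$, $C_2^3$, $A_4$ and the binary tetrahedral group, whose Noether numbers are $5$, $4$, $6$ and $12$.
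- If $G$ is noncyclic and has a cyclic subgroup of index two, then $\beta(G)\le|G|/2+2$. Moreover, $\beta(C_2^2)=3$ and $\beta(S_3)=4$.

In particular, $\beta(G)\le|G|/2+2$ for every noncyclic $G$. If $|G|>8$, then
$$\tfrac32\beta(G)\le\tfrac34|G|+3<|G|+1,$$
so $\lfloor3\beta(G)/2\rfloor\le|G|$. The last inequality also holds for $C_2^2$ and $S_3$. For all these groups, Theorem C gives $\beta(G,\mathfrak N_p)\le|G|+p-2$.

Only the noncyclic groups of order $8$ remain. For these, $\beta(G)\le6$. The group $G\times C_2$ has order $16$ and no element of order $8$, so $\beta(G\times C_2)\le7$. Use the notation of Lemma 8.

- If $k\le1$, its third inequality gives $|Y|-2k\le7+k\le8$.
- If $k\ge2$, its first inequality and $e\le|Y|/2$ give $|Y|\le12$. Again $|Y|-2k\le8$.

By (9), $\beta(G,\mathfrak N_p)\le|G|+p-2$ in this case too. This completes the proof of Theorem B. ∎

## References

1. A. Bapat, D. Jordan, *Lower central series of free algebras in symmetric tensor categories*, J. Algebra 373 (2013), 299–311.
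2. K. Cziszter, M. Domokos, *Groups with large Noether bound*, Ann. Inst. Fourier 64 (2014), 909–944.
3. K. Cziszter, M. Domokos, *The Noether number for the groups with a cyclic subgroup of index two*, arXiv:1205.3011.
4. M. Domokos, V. Drensky, *A Hilbert–Nagata theorem in noncommutative invariant theory*, Trans. Amer. Math. Soc. 350 (1998), 2797–2811.
5. M. Domokos, V. Drensky, *Noether bound for invariants in relatively free algebras*, arXiv:1512.01578.
6. M. Domokos, V. Drensky, *Constructive noncommutative invariant theory*, arXiv:1811.06342.
7. B. Feigin, B. Shoikhet, *On $[A,A]/[A,[A,A]]$ and on a $W_n$-action on the consecutive commutators of free associative algebras*, Math. Res. Lett. 14 (2007), 781–795.
8. E. Hristova, *On the $GL(n)$-module structure of Lie nilpotent associative relatively free algebras*, arXiv:2209.10180.
9. A. N. Koryukin, *Noncommutative invariants of reductive groups*, Algebra i Logika 23 (1984), 419–429.
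10. J. E. Olson, *A combinatorial problem on finite Abelian groups, I*, J. Number Theory 1 (1969), 8–10.
11. S. Savchev, F. Chen, *Long zero-free sequences in finite cyclic groups*, Discrete Math. 307 (2007), 2671–2679.
12. R. K. Sharma, J. B. Srivastava, *Lie ideals in group rings*, J. Pure Appl. Algebra 63 (1990), 67–80.
13. P. Yuan, *On the index of minimal zero-sum sequences over finite cyclic groups*, J. Combin. Theory Ser. A 114 (2007), 1545–1551.
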